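\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\be}{\boldsymbol{e}_1}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\bp}{\boldsymbol{\psi}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Global Solutions of the Euler-Riesz Equations: A Short Proof]
{A Short Proof of the Global Existence of Spherically Symmetric Finite-Energy Solutions of the Compressible Euler-Riesz Equations}
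\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carrillo, Charles, Chen, and Yuan proved that the compressible Euler-Riesz equations have global finite-energy solutions for large spherically symmetric data. We give a short proof that uses no Navier-Stokes approximation. The origin is replaced by an infinite nozzle of small volume, and gas that moves inward faster than a large threshold is partly removed. The resulting system on the line has bounded entropy solutions, obtained by splitting from the classical one-dimensional theory, and the energy inequality forces the removed mass to vanish in the limit. There is no free boundary and no BD entropy, and the restriction on the adiabatic exponent that came from the BD entropy disappears. We also show that the force is integrable up to the origin.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

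\section{Introduction}

This paper is about the Cauchy problem for the compressible Euler-Riesz equations (CEREs) in $\R^n$, $n\ge2$:
\begin{equation}\label{CERE}
\begin{cases}
\partial_t\rho+\nabla\cdot\M=0,\\[1mm]
\displaystyle\partial_t\M+\nabla\cdot\Big(\frac{\M\otimes\M}{\rho}\Big)+\nabla p+\kappa\rho\,\nabla\Phi_\alpha*\rho=\boldsymbol 0 .
\end{cases}
\end{equation}
The unknowns are the density $\rho\ge0$ and the momentum $\M$. The pressure is $p=a_0\rho^\gamma$, with $\gamma>1$ and $a_0=\frac{(\gamma-1)^2}{4\gamma}$. The interaction is attractive if $\kappa=1$ and repulsive if $\kappa=-1$, and its kernel is
\[
\Phi_\alpha(\bx)=-\frac{|\bx|^{-\alpha}}{\alpha}\quad(\alpha\ne0),\qquad \Phi_0(\bx)=\log|\bx|,\qquad -1<\alpha<n-1 .
\]
The value $\alpha=n-2$ gives the Euler-Poisson equations. For spherically symmetric flows,
\begin{equation}\label{radial}
\rho=\rho(t,r),\qquad \M=m(t,r)\frac{\bx}{r},\qquad m=\rho u,\qquad r=|\bx|,
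\end{equation}
system \eqref{CERE} reads
\begin{equation}\label{radsys}
\begin{cases}
\rho_t+m_r=-\frac{n-1}{r}\,u\rho,\\[1mm]
m_t+(\rho u^2+p)_r=-\frac{n-1}{r}\,um+\rho F,
\end{cases}
\qquad F=-\kappa(\Phi_\alpha*\rho)_r .
\end{equation}

\smallskip
When the right-hand side of \eqref{radsys} is absent, bounded entropy solutions exist for all bounded data, by the work of DiPerna \cite{DiPerna}, Ding-Chen-Luo \cite{DCL}, Chen \cite{Chen}, Lions-Perthame-Tadmor \cite{LPT}, and Lions-Perthame-Souganidis \cite{LPS}. For \eqref{radsys} itself waves may focus at the origin, and LeFloch-Westdickenberg \cite{LW} therefore worked with solutions of finite energy. For $F=0$ and $\gamma\le\frac53$, they obtained these as limits of the bounded solutions of Chen-Glimm \cite{CG} outside a shrinking ball. Chen-Perepelitsa \cite{CP10} extended the underlying compactness theorem to all $\gamma>1$. Constructions by artificial viscosity, still with $F=0$, are given in \cite{CP15,CS}.

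\smallskip
With self-interaction, global existence was proved by Chen-He-Wang-Yuan \cite{CHWY} for $\alpha=n-2$, $n\geq3$, and by Carrillo-Charles-Chen-Yuan \cite{CCCY} for $\alpha\in(-1,n-1)$; see \cite{CCCY2} for general pressure laws. The proofs in \cite{CHWY,CCCY} start from a free boundary problem for Navier-Stokes equations with degenerate viscosity. They establish a Bresch-Desjardins (BD) entropy estimate and trace estimates on the free boundary, show that the domain exhausts $\R^n$, pass to a weak solution of the viscous Cauchy problem, and finally remove the viscosity. The BD estimate is responsible for the hypothesis $\gamma\ge\frac{3n}{3n-2(1+\alpha)}$ in \cite{CCCY}.

\smallskip
We prove the existence theorem \cite[Theorem 2.4]{CCCY} without these steps and without that hypothesis. We return to the plan of \cite{LW} and approximate by bounded \emph{inviscid} solutions, for which the entropy dissipation is a measure controlled by the energy. The difficulty is to produce such solutions for every $\gamma$ and in the presence of a force. Two changes to \eqref{radsys} make this easy.

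First, we replace $\frac{n-1}{r}$ by $\frac{n-1}{\max\{r,\delta\}}$ and let $r$ range over the whole line. The ball of radius $\delta$ becomes an infinite nozzle of volume $O(\delta^n)$. There is then no boundary, and the energy bound shows that the nozzle holds almost no mass.

Second, the geometric source grows quadratically, but it increases the density only where $u<0$. We therefore replace its factor $u$ by $\max\{u,-\Lambda\}$, after which a bound in $L^\infty$ is immediate. This removes some gas where $u<-\Lambda$. Each unit of removed mass carries away kinetic energy at least $\Lambda^2/2$, so the total mass removed is $O(\Lambda^{-2})$.

\smallskip
To our knowledge, this approximation is new. Several of the other arguments are borrowed. Splitting for gas dynamics with sources goes back to \cite{DCL89}, and we treat the traces in time by the strict convexity argument of \cite{Visintin}. The two higher integrability estimates follow \cite{LPT,LW}, with a sign property used in \cite{CP15,CCCY}. The case distinction in the energy estimate follows \cite{CHWY,CCCY}, and Lemma \ref{kernel} is a variant of \cite[Lemma 3.1]{CCCY}. At the origin we use the multiplier of Morawetz \cite{Morawetz}.

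No result of \cite{CHWY,CCCY} is used. Apart from standard convolution inequalities, we rely on two theorems about the one-dimensional Euler equations without geometry or force, Theorems \ref{planar} and \ref{compact}. The second is also the basis of \cite{CCCY}. Our proof says nothing about the inviscid limit of the Navier-Stokes-Riesz equations, and we do not revisit the stability theorem \cite[Theorem 2.6]{CCCY}, which does not depend on how solutions are constructed.

\smallskip
In \S\ref{S2} we state the theorem and construct the approximate solutions. In \S\ref{S3} we estimate them, and in \S\ref{S4} we pass to the limit. Appendix \ref{A} contains the convolution inequalities.

\section{Mathematical Problem and Construction of Approximate Solutions}\label{S2}

\subsection{Finite-energy solutions}
We identify a radial function on $\R^n$ with its profile, so that ${\rm d}\bx=\omega_nr^{n-1}{\rm d}r$ with $\omega_n=|\Sp|$. We put $u=0$ where $\rho=0$, and $e(\rho)=\frac{a_0}{\gamma-1}\rho^{\gamma-1}$. The internal, mechanical, and potential energies are
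\[
I[\rho]=\int_{\R^n}\rho e(\rho)\dd\bx,\qquad
H[\rho,\M]=I[\rho]+\int_{\R^n}\frac{|\M|^2}{2\rho}\dd\bx,\qquad
P[\rho]=\frac12\int_{\R^n}\rho\,\Phi_\alpha*\rho\dd\bx .
\]
For $r\in\R$, let $k(r)$ equal $1$ if $\alpha>0$, $1+\log(1+r_+)$ if $\alpha=0$, and $(1+r_+)^{-\alpha}$ if $\alpha<0$. As in \cite{CCCY}, the data $(\rho_0,\M_0)$ have the form \eqref{radial}, with finite mass, moment, and energies:
\begin{equation}\label{data}
\int_{\R^n}\big(k+|\Phi_\alpha|*\rho_0\big)\rho_0\dd\bx+H[\rho_0,\M_0]<\infty .
\end{equation}
We write $M=\int\rho_0\dd\bx>0$ and $E_0=H[\rho_0,\M_0]+\kappa P[\rho_0]$.

\begin{definition}\label{def}
A measurable pair $(\rho,\M)$ is a \emph{finite-energy solution} of \eqref{CERE} with data $(\rho_0,\M_0)$ if the following hold.
\begin{enumerate}
\item[(a)] $\rho\ge0$, and $\M=\boldsymbol0$ a.e.\ on $\{\rho=0\}$. For every $T>0$,
\begin{gather*}
\rho\in L^\infty(0,T;L^1\cap L^\gamma),\qquad \M/\sqrt\rho\in L^\infty(0,T;L^2),\\
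\Phi_\alpha*\rho\in L^\infty(0,T;L^{\frac{2n}\alpha}),\qquad \nabla\Phi_\alpha*\rho\in L^\infty(0,T;L^{\frac{2n}{\alpha+2}}).
\end{gather*}
If $\alpha\le0$, the last two spaces are $L^\infty_{\rm loc}(\R^n)$ and $L^{\frac{2n}{\alpha+2}}_{\rm loc}(\R^n)$.
\item[(b)] For a.e.\ $t>0$, $H[\rho,\M]+\kappa P[\rho]\le E_0$. If $\kappa=1$, also $H[\rho,\M]-P[\rho]\le C(E_0,M)$.
\item[(c)] For all $\phi\in C^1_{\rm c}(\R\times\R^n)$,
\[
\int_0^\infty\!\!\int_{\R^n}(\rho\phi_t+\M\cdot\nabla\phi)\dd\bx\dd t+\int_{\R^n}\rho_0\phi(0,\cdot)\dd\bx=0 .
\]
\item[(d)] For all $\bp\in C^1_{\rm c}(\R\times\R^n;\R^n)$,
\begin{multline*}
\int_0^\infty\!\!\int_{\R^n}\Big(\M\cdot\bp_t+\frac{\M\otimes\M}{\rho}:\nabla\bp+p\,\nabla\cdot\bp-\kappa\rho\,(\nabla\Phi_\alpha*\rho)\cdot\bp\Big)\dd\bx\dd t\\
+\int_{\R^n}\M_0\cdot\bp(0,\cdot)\dd\bx=0 .
\end{multline*}
\end{enumerate}
\end{definition}

This is \cite[Definition 2.1]{CCCY}. For $\alpha\le0$ the potential does not decay, and the local spaces in (a) are those obtained in \cite[\S4]{CCCY}.

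\subsection{Main result}
Let $\gamma_\alpha=\frac{2n}{2n-\alpha}$. For $\alpha>0$ and $\gamma>\gamma_\alpha$, let $C_*$ be the best constant in \eqref{HLS2}, and put
\[
\sigma=\frac{\alpha}{n(\gamma-1)},\qquad B=\frac{C_*}{2\alpha}\Big(\frac{\gamma-1}{a_0}\Big)^{\sigma}M^{2-\gamma\sigma}.
\]
Then \eqref{HLS2} says that
\begin{equation}\label{PI}
|P[f]|\le B\,I[f]^\sigma\qquad\text{if $f\ge0$ and $\|f\|_{L^1}\le M$}.
\end{equation}
When $\sigma>1$, the function $G(s)=s-Bs^\sigma$ has its maximum on $[0,\infty)$ at $s_*=(\sigma B)^{-1/(\sigma-1)}$.

\begin{theorem}[Existence of Spherically Symmetric Solutions]\label{main}
Let $n\ge2$, $\alpha\in(-1,n-1)$, and $\gamma>\max\{1,\frac1{n-1-\alpha}\}$. Let the spherically symmetric data satisfy \eqref{data}. Assume one of the following{\rm:}
\begin{enumerate}
\item[(i)] $\alpha\le0$ and $\kappa=\pm1${\rm;}
\item[(ii)] $\alpha>0$, $\kappa=-1$, and either $\alpha\le n-2$ or $\gamma>\gamma_\alpha${\rm;}
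\item[(iii)] $\alpha>0$, $\kappa=1$, and $\gamma>\frac{n+\alpha}n${\rm;}
\item[(iv)] $\alpha>0$, $\kappa=1$, $\gamma=\frac{n+\alpha}n$, and $B<1${\rm;}
\item[(v)] $\alpha>0$, $\kappa=1$, $\gamma_\alpha<\gamma<\frac{n+\alpha}n$, $E_0<G(s_*)$, and $I[\rho_0]\le s_*$.
\end{enumerate}
Then \eqref{CERE} has a global finite-energy solution of the form \eqref{radial}. It has mass $M$ for a.e.\ $t$, and $\rho\,\nabla\Phi_\alpha*\rho\in L^1((0,T)\times\R^n)$ for every $T>0$.
\end{theorem}

Note that $\gamma>\gamma_\alpha$ in every case, except possibly in (ii) with $\alpha\le n-2$.

\begin{remark}\label{compare}
Since $\frac{3n}{3n-2(1+\alpha)}>\gamma_\alpha$, cases (i)--(iii) contain cases (a)--(d) of \cite[Theorem 2.4]{CCCY}. Cases (iv) and (v) correspond to case (e) there, the condition $M<M_{\rm c}^\alpha(\gamma)$. Solved for $M$, the inequalities $B<1$ and $E_0<G(s_*)$ are exactly this condition. (The energy in the formula for $M^\alpha_{\rm c}$ is taken per unit solid angle, as in \cite[Lemma 3.4]{CCCY} and in \cite{CHWY}.)

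The condition $I[\rho_0]\le s_*$ is not listed in \cite[Theorem 2.4]{CCCY}, but Step 4 of the proof of \cite[Lemma 3.4]{CCCY} uses it, through the inequality $I[\rho_0]\le E_0$. That inequality is valid if the energy in $M_{\rm c}^\alpha$ means $H[\rho_0,\M_0]$, as in \cite{CHWY}, and then both conditions in (v) follow from $M<M_{\rm c}^\alpha$. If it means the total energy, the statement is false without the extra condition. Indeed, take $\rho_0=\ell^n\bar\rho(\ell\bx)$ with $\bar\rho$ smooth, radial, and compactly supported. As $\alpha>n(\gamma-1)$, we have $I[\rho_0]\to\infty$ and $I[\rho_0]+P[\rho_0]\to-\infty$ when $\ell\to\infty$. So we can choose $\M_0$ to keep $E_0$ equal to a fixed number in $(0,G(s_*))$. But (b), (c), and weak lower semicontinuity at $t=0$ would give $I[\rho_0]\le C(E_0,M)$.
\end{remark}

\subsection{The one-dimensional theory}
Let $U=(\rho,m)$ and $\theta=\frac{\gamma-1}2$. Let $\av{\cdot}$ denote the average over $z\in(-1,1)$ with respect to the even weight $(1-z^2)^{\frac{3-\gamma}{2(\gamma-1)}}$, so that $\av{z^2}=\theta/\gamma$. Put $v=u+\rho^\theta z$. For $\psi\in C^1(\R)$, the weak entropy pair of \cite{LPT} is
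\[
\eta^\psi=\rho\av{\psi(v)},\qquad q^\psi=\rho\av{(u+\theta\rho^\theta z)\psi(v)} .
\]
If $\psi$ is convex, then $\eta^\psi$ is a convex function of $U$; see \cite{LPT}. We also need
\[
\pi^\psi=\theta\rho^{1+\theta}\av{z\psi'(v)},\qquad \RR^\psi=q^\psi-u(\eta^\psi+\pi^\psi).
\]
In the variables $(\rho,u)$ we have $\rho\,\partial_\rho\eta^\psi=\eta^\psi+\pi^\psi$ and $\partial_u\eta^\psi=\rho\av{\psi'(v)}$. Since $\av z=0$, we have $|\pi^\psi|\le\|\psi''\|_\infty\,p$. With $\eta^*=\frac12\rho u^2+\rho e(\rho)$, the three basic cases are
\[
\begin{array}{c|cccc}
\psi(s)&\eta^\psi&q^\psi&\pi^\psi&\RR^\psi\\ \hline
1&\rho&m&0&0\\
s&m&\rho u^2+p&0&p\\
s^2/2&\eta^*&u(\eta^*+p)&p&0
\end{array}
\]
The sets $\Sigma_L=\{U:\rho\ge0,\ |m|+\rho^{1+\theta}\le L\rho\}$ are compact and convex, and $\eta^*$ is continuous and strictly convex on each of them. Off the vacuum, $U\in\Sigma_L$ means $|u|+\rho^\theta\le L$.

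\begin{theorem}[\cite{DiPerna,DCL,Chen,LPT,LPS}]\label{planar}
Let $\gamma>1$, and let $U_0:\R\to\Sigma_L$ be measurable. There is a measurable $U:[0,\infty)\times\R\to\Sigma_L$ such that
\[
\int_0^\infty\!\!\int_\R\big(\eta^\psi(U)\varphi_t+q^\psi(U)\varphi_r\big)\dd r\dd t+\int_\R\eta^\psi(U_0)\varphi(0,\cdot)\dd r\ge0
\]
for all convex $\psi\in C^2(\R)$ and all nonnegative $\varphi\in C^1_{\rm c}([0,\infty)\times\R)$.
\end{theorem}

The choices $\psi=\pm1,\pm s$ show that $U$ is a weak solution. Hence we may take it weak-$*$ continuous in $t$, and its support spreads with speed at most $L$.

\begin{theorem}[Chen-Perepelitsa \cite{CP10}]\label{compact}
Let $\gamma>1$, let $J$ be an open interval, and let $U^j=(\rho^j,\rho^ju^j)$, $\rho^j\ge0$, be measurable on $(0,\infty)\times J$. Suppose that
\begin{enumerate}
\item[(1)] $(\rho^j)^{\gamma+1}+(\rho^j)^{\gamma+\theta}+\rho^j|u^j|^3$ is bounded in $L^1((0,T)\times J')$ for all $T>0$ and $J'\Subset J${\rm;}
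\item[(2)] for each $\psi\in C^2_{\rm c}(\R)$, $\eta^\psi(U^j)_t+q^\psi(U^j)_r$ is locally bounded in the space of measures.
\end{enumerate}
Then a subsequence of $U^j$ converges almost everywhere.
\end{theorem}

The proof in \cite[\S\S5--7]{CP10} is local in $(t,r)$; see also the statement in \cite[Theorem 1.2]{HPWWZ}. There (2) is replaced by precompactness in $H^{-1}_{\rm loc}$, which follows from (1), (2), and Murat's lemma \cite{Murat}. Indeed, by \cite[Lemma 2.1]{CP10}, $|\eta^\psi|+|q^\psi|$ is at most $C\rho$ if $\gamma\le3$ and at most $C(\rho+\rho^{1+\theta})$ if $\gamma>3$. By (1), it is therefore locally bounded in a Lebesgue space with exponent greater than $2$.

\subsection{Approximate PDEs}
Fix $\delta\in(0,\frac12)$. For $r\in\R$, let
\[
g(r)=\frac{n-1}{\max\{r,\delta\}},\qquad A'=gA,\qquad A(r)=\omega_nr^{n-1}\ \text{ for $r\ge\delta$}.
\]
The cross-section $A$ decays exponentially as $r\to-\infty$, and
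\begin{equation}\label{volume}
\int_{-\infty}^{2\delta}A\dd r=C\delta^n .
\end{equation}

Define $\Phi^\delta$ by the formula for $\Phi_\alpha$, with $|\bx|$ replaced by $\max\{|\bx|,\delta\}$ if $\alpha>0$, and by $\min\{\max\{|\bx|,\delta\},\delta^{-1}\}$ if $\alpha\le0$. It is bounded and Lipschitz, and it agrees with $\Phi_\alpha$ on $\delta<|\bx|<\delta^{-1}$. Moreover,
\begin{equation}\label{Phidelta}
|\nabla\Phi^\delta|\le|\bx|^{-\alpha-1},\qquad |\Phi^\delta|\le|\Phi_\alpha|+C,\qquad \Phi_\alpha\le\Phi^\delta\le0\ \text{ if $\alpha>0$}.
\end{equation}
Let $\zeta(r)=\min\{1,(r-1)_+\}$ and $\chi(r)=\zeta(r/\delta)$, and put
\begin{gather*}
K(r,s)=\frac{\chi(r)\chi(s)}{\omega_n}\int_{\Sp}\Phi^\delta(r\be-s\bo)\dd\bo,\\
W[\rho](r)=\int_\R K(r,s)\rho(s)A(s)\dd s,\qquad F[\rho]=-\kappa\,\partial_rW[\rho].
\end{gather*}
Thus $W[\rho]=\chi\,\Phi^\delta*(\chi\rho)$, where $\chi\rho$ is viewed as a radial function on $\R^n$. The kernel $K$ is symmetric, bounded, and Lipschitz on $\R^2$. Hence there is $N=N(\delta)$ such that
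\begin{equation}\label{N}
|W[\rho]|,\ |F[\rho]|\le N\qquad\text{whenever $\textstyle\int_\R A\rho\dd r\le M$}.
\end{equation}
Finally, let $\Lambda=\max\{\delta^{-1},2\sqrt N\}$ and $\hat u=\max\{u,-\Lambda\}$. The approximate system is
\begin{equation}\label{approx}
\begin{cases}
\rho_t+m_r=-g\hat u\rho,\\[1mm]
m_t+(\rho u^2+p)_r=-g\hat um+\rho F[\rho],
\end{cases}
\qquad t>0,\ r\in\R .
\end{equation}
Its datum $U_0^\delta$ equals $(\rho_0,m_0)$ on the set $\{2\delta<r<\delta^{-1},\ \rho_0+|u_0|<\delta^{-1}\}$ and vanishes elsewhere. The rate at which gas is removed is $b=g(\hat u-u)\ge0$. It vanishes unless $u<-\Lambda$.

\begin{proposition}[Approximate Solutions]\label{construct}
There is a function $U=U^\delta$, weak-$*$ continuous in $t$, with the following properties. On each strip $[0,T]\times\R$, it has compact support and takes values in some $\Sigma_L$. It satisfies $\int A\rho\dd r\le M$ for all $t$. For each $\psi$ with Lipschitz derivative, there is a measure $\mu^\psi$ on $[0,\infty)\times\R$ such that, with $F=F[\rho]$,
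\begin{multline}\label{balance}
\int_0^\infty\!\!\int_\R A\Big(\eta^\psi\varphi_t+q^\psi\varphi_r+\big(g\RR^\psi+\rho F\av{\psi'(v)}\big)\varphi\Big)\dd r\dd t\\
+\int_\R A\eta^\psi(U_0^\delta)\varphi(0,\cdot)\dd r=\int\varphi\dd\mu^\psi
\end{multline}
for all Lipschitz $\varphi$ that vanish for large $t$. If $\mu_0,\mu_1,\mu_2$ are the measures for $\psi=1,s,\frac{s^2}2$, then
\begin{equation}\label{mu}
0\le\mu_0=Ab\rho\le2\Lambda^{-2}\mu_2,\qquad|\mu_1|\le2\Lambda^{-1}\mu_2,\qquad|\mu^\psi|\le C_\psi\,\mu_2,
\end{equation}
where $C_\psi$ does not depend on $\delta$.
\end{proposition}

\begin{proof}
In Steps 1--3, constants may depend on $\delta$, $\psi$, and $T$, but not on the time step.

\smallskip
1. \emph{The scheme.} Let $\tilde F[\rho]$ be $F[\rho]$ truncated to $[-N,N]$. Fix $\tau\in(0,1)$, and put $t_j=j\tau$ and $U^\tau(0)=U^\delta_0$. On $[t_{j-1},t_j)$, let $U^\tau$ be a solution given by Theorem \ref{planar} with datum $U^\tau(t_{j-1})$. Let $V_j$ be its weak-$*$ limit as $t\uparrow t_j$, and obtain $U^\tau(t_j)$ from $V_j$ by the map
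\begin{equation}\label{kick}
(\rho,u)\longmapsto\big(\rho\exp(-\tau g\hat u),\ u+\tau\tilde F[\rho]\big).
\end{equation}
This map preserves the support. Since $g\ge0$ and $\hat u\ge-\Lambda$, it sends $\Sigma_L$ into $\Sigma_{L'}$, where $L'=L\exp(\theta\Lambda\|g\|_\infty\tau)+N\tau$. So, on $[0,T]\times\R$, all the $U^\tau$ take values in one $\Sigma_L$ and are supported in one compact set.

\smallskip
2. \emph{Compactness.} Let $\psi\in C^2$ be convex. Taylor expansion of \eqref{kick} in $\tau$ gives
\[
\eta^\psi(U^\tau(t_j))-\eta^\psi(V_j)=\tau S^\psi(V_j)+O(\tau^2),\qquad
S^\psi:=-g\hat u(\eta^\psi+\pi^\psi)+\rho\tilde F[\rho]\av{\psi'(v)} .
\]
By weak lower semicontinuity, the inequality of Theorem \ref{planar} holds on $(t_{j-1},t_j)$ with the additional term $-\int\eta^\psi(V_j)\varphi(t_j,\cdot)\dd r$ on the left. Put $V^\tau=V_j$ on $[t_{j-1},t_j)$. Summing over $j$, we find, for $\varphi\ge0$ in $C^1_{\rm c}([0,\infty)\times\R)$,
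\begin{multline}\label{discrete}
\int_0^\infty\!\!\int_\R\big(\eta^\psi(U^\tau)\varphi_t+q^\psi(U^\tau)\varphi_r+S^\psi(V^\tau)\varphi\big)\dd r\dd t\\
+\int_\R\eta^\psi(U_0^\delta)\varphi(0,\cdot)\dd r\ge-C_\varphi\tau .
\end{multline}
The same sum shows that $\eta^\psi(U^\tau)_t+q^\psi(U^\tau)_r$ is a locally bounded measure, carried by the lines $t=t_j$, minus a nonnegative measure. The latter is locally bounded too, as one sees by testing with a fixed cutoff. Every $\psi\in C^2_{\rm c}$ is a difference of convex $C^2$ functions. So Theorem \ref{compact} gives $U^\tau\to U$ a.e., along a sequence $\tau\to0$.

\smallskip
3. \emph{The traces.} On each time step, $U^\tau$ solves the homogeneous equations. Hence $V^\tau-U^\tau\to0$ in distributions, and $V^\tau\rightharpoonup U$ weak-$*$. The energy is nonincreasing on each step, so $\int\eta^*(V^\tau)\dd r\le\int\eta^*(U^\tau)\dd r$ for a.e.\ $t$. Together with weak lower semicontinuity, this gives
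\[
\limsup_{\tau\to0}\int_0^T\!\!\int_\R\Big(\frac{\eta^*(V^\tau)+\eta^*(U)}2-\eta^*\Big(\frac{V^\tau+U}2\Big)\Big)\dd r\dd t\le0 .
\]
As $\eta^*$ is strictly convex on the compact set $\Sigma_L$, we conclude that $V^\tau\to U$ in measure, hence in $L^1$. The operator $\tilde F$ is continuous from $L^1$ of a bounded interval to $L^\infty$, so we may let $\tau\to0$ in \eqref{discrete}:
\begin{equation}\label{entropy}
\int_0^\infty\!\!\int_\R\big(\eta^\psi\varphi_t+q^\psi\varphi_r+S^\psi\varphi\big)(U)\dd r\dd t+\int_\R\eta^\psi(U_0^\delta)\varphi(0,\cdot)\dd r\ge0 .
\end{equation}
By mollification, this extends to convex $\psi\in C^1$ and Lipschitz $\varphi\ge0$. The choices $\psi=\pm1,\pm s$ give weak continuity in time, and $(A\rho)_t+(Am)_r=-Ab\rho\le0$. Thus $\int A\rho\dd r\le M$, and $\tilde F[\rho]=F[\rho]$ by \eqref{N}.

\smallskip
4. \emph{The measures.} Denote by $\nu^\psi(\varphi)$ the left-hand side of \eqref{entropy} with $A\varphi$ in place of $\varphi$. It is linear in $\psi$, and it is a nonnegative measure if $\psi$ is convex. Applying this to $\|\psi''\|_\infty\frac{s^2}2\pm\psi$ gives $|\nu^\psi|\le\|\psi''\|_\infty\,\nu^{s^2/2}$. Since $A'=gA$ and $g\hat u=gu+b$, identity \eqref{balance} holds with
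\[
\mu^\psi=\nu^\psi+Ab(\eta^\psi+\pi^\psi).
\]
In particular, $\mu_0=Ab\rho$, $\mu_1=Ab\rho u$, and $\mu_2\ge\nu^{s^2/2}+Ab\eta^*$. Where $b>0$, we have $|u|\geq\Lambda\ge1$, so that
\[
\rho\le2\Lambda^{-2}\eta^*,\qquad \rho|u|\le2\Lambda^{-1}\eta^*,\qquad |\eta^\psi+\pi^\psi|\le C_\psi(\rho+\eta^*)\le3C_\psi\eta^* .
\]
This proves \eqref{mu}.
\end{proof}

\section{Uniform Estimates of the Approximate Solutions}\label{S3}

From now on, the hypotheses of Theorem \ref{main} are in force and $\delta$ is small. Constants may depend on the data and on $T$, but not on $\delta$. In this section we omit the superscript $\delta$ on the solution.

\subsection{Estimates on the radial kernel}
Fix $\gamma_1\in(1,\gamma)$ with $\gamma_1>\frac1{n-1-\alpha}$, and with $\gamma_1>\gamma_\alpha$ if $\gamma>\gamma_\alpha$. Put
\[
\beta_0=\max\{0,\alpha+2-n\},\qquad \Gamma(r,s)=\frac1{\omega_n}\int_{\Sp}|r\be-s\bo|^{-\alpha-1}\dd\bo .
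\]
Our hypotheses give $\beta_0<1-\frac1{\gamma_1}$ and $\beta_0<\frac{\alpha+1}n$.

\begin{lemma}\label{kernel}
For every $\beta>\beta_0$,
\begin{equation}\label{Gamma}
\Gamma(r,s)\le C_\beta\,R^{n\beta-\alpha-1}|r^n-s^n|^{-\beta},\qquad R=\max\{r,s\}.
\end{equation}
Moreover, there is $a\in(0,\alpha+1)$ such that, for all radial $f$,
\begin{equation}\label{force}
\big(|\cdot|^{-\alpha-1}*|f|\big)(\bx)\le C|\bx|^{-a}\big(\|f\|_{L^1}+\|f\|_{L^{\gamma_1}}\big).
\end{equation}
\end{lemma}

\begin{proof}
The product $R^{n\beta}|r^n-s^n|^{-\beta}$ increases with $\beta$, so we may assume that $\beta\le\alpha+1$. We have
\[
|r\be-s\bo|\ge|r-s|\ge\frac{|r^n-s^n|}{nR^{n-1}},\qquad |r\be-s\bo|\ge\frac R2|\be-\bo| .
\]
Use the first bound with the power $\beta$ and the second with the power $\alpha+1-\beta$. Since $\alpha+1-\beta<n-1$, the resulting function of $\bo$ is integrable on $\Sp$. This proves \eqref{Gamma}.

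Now take $\beta_0<\beta<\min\{1-\frac1{\gamma_1},\frac{\alpha+1}n\}$ and $a=\alpha+1-n\beta$. Then $\Gamma(r,s)\le Cr^{-a}|r^n-s^n|^{-\beta}$. The volume element is a constant multiple of ${\rm d}(s^n)$, and $|\cdot|^{-\beta}\in L^{\gamma_1/(\gamma_1-1)}(\R)+L^\infty(\R)$. So \eqref{force} follows from the H\"older inequality.
\end{proof}

For $\alpha\le0$, we will also use the elementary bounds
\begin{gather}
-\log_-|\bx-\by|\le\Phi_\alpha(\bx-\by)\le C\big(k(|\bx|)+k(|\by|)\big),\label{log1}\\
\iint\log_-|\bx-\by|\,f(\bx)f(\by)\dd\bx\dd\by\le CM\|f\|_{L^\gamma}\le I[f]+C(M),\label{log2}
\end{gather}
where $\log_-=\max\{-\log,0\}$, $f\ge0$, and $\|f\|_{L^1}\le M$.

\subsection{Energy estimates}
Let $f=\chi\rho$, viewed as a radial function on $\R^n$, and let $W=W[\rho]$. Put
\begin{gather*}
H^\delta(t)=\int_\R A\eta^*\dd r,\qquad
P^\delta(t)=\frac12\int_\R A\rho W\dd r=\frac12\int_{\R^n}f\,\Phi^\delta*f\dd\bx,\\
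E^\delta=H^\delta(0)+\kappa P^\delta(0).
\end{gather*}
By \eqref{data}, \eqref{Phidelta}, and dominated convergence, $E^\delta\to E_0$ as $\delta\to0$.

\begin{lemma}[Energy Estimates]\label{energy}
For a.e.\ $t\in(0,T)$,
\begin{gather}
H^\delta(t)+\kappa P^\delta(t)+\tfrac12\mu_2([0,t]\times\R)\le E^\delta,\label{E1}\\
H^\delta(t)+\mu_2([0,T]\times\R)+\int_\R Ak\rho\dd r\le C .\label{E2}
\end{gather}
In case {\rm(v)}, $H^\delta(t)\le s_*$. Finally, $\int_\ell^\infty Ak\rho\dd r\to0$ as $\ell\to\infty$, uniformly in $\delta$ and $t\le T$.
\end{lemma}

\begin{proof}
1. The mass equation, tested with $K(r,\cdot)$, gives $W_t=\int A(mK_s-b\rho K)\dd s$. So $W$ is Lipschitz in $(t,r)$, and $\int A\rho W_t\dd r=\int A(mW_r-b\rho W)\dd r$ by the symmetry of $K$. Testing the mass equation with $W$, we see that $P^\delta$ is Lipschitz and
\[
\frac{{\rm d}}{{\rm d}t}P^\delta=\int_\R A(mW_r-b\rho W)\dd r .
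\]
Identity \eqref{balance} with $\psi=\frac{s^2}2$ gives $H^\delta(t)+\mu_2([0,t]\times\R)=H^\delta(0)-\kappa\int_0^t\!\int AmW_r$ for a.e.\ $t$. Hence
\[
H^\delta(t)+\kappa P^\delta(t)+(\mu_2+\kappa W\mu_0)([0,t]\times\R)=E^\delta .
\]
Since $|W|\le N\le\Lambda^2/4$, \eqref{mu} gives $|W|\mu_0\le\frac12\mu_2$. This proves \eqref{E1}.

\smallskip
2. We prove \eqref{E2}. In case (ii), $\kappa P^\delta\ge0$, and \eqref{E1} suffices. In cases (iii)--(v), \eqref{PI} and \eqref{Phidelta} give $0\le-P^\delta\le BI[f]^\sigma\le B(H^\delta)^\sigma$. This settles (iii), where $\sigma<1$, and (iv), where $\sigma=1$ and $B<1$.

In case (v), consider the continuous function $\bar H=E^\delta-P^\delta$. By \eqref{E1}, $H^\delta\le\bar H$ a.e. Hence $G(\bar H(t))\le E^\delta<G(s_*)$ for a.e.\ $t$, and the first inequality extends to all $t$ by continuity. So $\bar H$ never equals $s_*$. Also
\[
\bar H(0)\le E^\delta+BI[\rho_0]^\sigma<G(s_*)+Bs_*^\sigma=s_* .
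\]
Therefore $H^\delta\le\bar H<s_*$, and \eqref{E2} follows from \eqref{E1}.

In case (i), \eqref{Phidelta}, \eqref{log1}, and \eqref{log2} give $|P^\delta|\le\frac12H^\delta+C+C\int Ak\rho\dd r$. For Lipschitz $\varphi=\varphi(r)\ge0$, the mass equation and $|m|\le\rho+\eta^*$ give
\begin{equation}\label{moment}
\int_\R A\rho\varphi\dd r\le\int_{\R^n}\rho_0\varphi\dd\bx+\|\varphi'\|_\infty\int_0^t\big(M+H^\delta(t')\big)\dd t' .
\end{equation}
Take $\varphi=k$. Then \eqref{E1} and the Gr\"onwall inequality yield \eqref{E2}.

\smallskip
3. For the last claim, take $\varphi=k(r)\zeta(r/\ell)$ in \eqref{moment}. Since $k$ is concave on $[0,\infty)$ and sublinear, $\|\varphi'\|_\infty\to0$ as $\ell\to\infty$.
\end{proof}

For $r>2\delta$, we have $F=-\kappa(\Phi^\delta*f)_r$. So \eqref{Phidelta}, \eqref{force}, and \eqref{E2} give
\begin{equation}\label{Fbound}
|F(t,r)|\le Cr^{-a}\qquad\text{for $r>2\delta$ and a.e.\ $t\le T$}.
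\end{equation}
Also, \eqref{E2} bounds $\rho$ in $L^\gamma(A\dd r)$ and $m$ in $L^{\frac{2\gamma}{\gamma+1}}(A\dd r)$. By \eqref{volume} and the H\"older inequality,
\begin{equation}\label{nozzle}
\operatorname*{ess\,sup}_{t\le T}\int_{-\infty}^{2\delta}A(\rho+|m|)\dd r\longrightarrow0\qquad\text{as $\delta\to0$}.
\end{equation}

\subsection{Higher integrability}
Let $\vartheta(t)=\min\{1,(T+1-t)_+\}$. We use the preceding estimates on $[0,T+1]$.

\begin{lemma}[Higher Integrability]\label{higher}
If $4\delta<r_1<r_2$, then
\[
\int_0^T\!\!\int_{r_1}^{r_2}\big(\rho^{\gamma+1}+\rho^{\gamma+\theta}+\rho|u|^3\big)\dd r\dd t\le C(r_1,r_2).
\]
\end{lemma}

\begin{proof}
1. The function $Z(t,r)=\int_{-\infty}^rA\rho\dd s$ is Lipschitz and takes values in $[0,M]$. It satisfies
\[
Z_r=A\rho,\qquad Z_t=-Am-Y,\qquad\text{where } Y=\int_{-\infty}^rAb\rho\dd s .
\]
Let $\xi(r)\ge0$ be a smooth cutoff that is supported in $(r_1/2,2r_2)$ and equals $1$ on $[r_1,r_2]$. Take $\psi=s$ and $\varphi=\vartheta\xi Z$ in \eqref{balance}. The terms in which $Z$ is not differentiated are bounded, by \eqref{mu}, \eqref{E2}, and \eqref{Fbound}. The others add up to
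\[
\iint\vartheta\xi A\big(mZ_t+(\rho u^2+p)Z_r\big)\dd r\dd t=\iint\vartheta\xi\big(A^2\rho p-AmY\big)\dd r\dd t .
\]
The integral of $\vartheta A|m|Y$ is at most $\mu_0([0,T+1]\times\R)\operatorname*{ess\,sup}_{t\le T+1}\int A|m|\dd r\le C$. This gives the bound on $\rho^{\gamma+1}$.

\smallskip
2. Let $\psi(s)=\frac12s|s|$, and write $y=\rho^\theta z$, so that $v=u+y$. Both $u\av{v|v|}$ and $\av{yv|v|}$ are nonnegative, because $v|v|$ is odd and increasing and the weight is even. Their sum is $\av{|v|^3}$. Hence
\[
q^\psi=\tfrac12\rho\big(u\av{v|v|}+\theta\av{yv|v|}\big)\ge c\rho\av{|v|^3}\ge c'\big(\rho|u|^3+\rho^{\gamma+\theta}\big).
\]
Next,
\[
\RR^\psi=\theta\rho\av{y(\psi(v)-u\psi'(v))}=\tfrac12\theta\rho\av{y(y-u)|u+y|}\ge0 .
\]
Indeed, this average is even in $u$, and for $u,y\ge0$ the values at $y$ and $-y$ add up to $y(u+y)(y-u+|y-u|)\ge0$.

Now let $\xi$ equal $0$ for $r\le r_1$ and $1$ for $r\ge r_2$, and be affine in between. Take $\varphi=\vartheta\xi$ in \eqref{balance}. Since $|\eta^\psi|\le\eta^*$ and $\rho\av{|v|}\le\rho+\eta^*$, estimates \eqref{mu}, \eqref{E2}, and \eqref{Fbound} give
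\[
\iint\vartheta A\big(\xi'q^\psi+\xi g\RR^\psi\big)\dd r\dd t\le C .
\]
Both terms are nonnegative, and the lemma follows.
\end{proof}

\section{Global Solutions of the Compressible Euler-Riesz Equations}\label{S4}

Let $\psi\in C^2_{\rm c}(\R)$. By \eqref{balance}, $U^\delta$ satisfies
\[
\eta^\psi_t+q^\psi_r=-gu(\eta^\psi+\pi^\psi)+\rho F\av{\psi'(v)}-A^{-1}\mu^\psi .
\]
Here $|u(\eta^\psi+\pi^\psi)|\le C|u|(\rho+\rho^{1+\theta})\le C(\rho+\eta^*)$. By \eqref{mu}, \eqref{E2}, and \eqref{Fbound}, the right-hand side is bounded in the space of measures, locally in $r>0$. So Lemma \ref{higher} and Theorem \ref{compact} give a sequence $\delta\to0$ along which
\[
(\rho^\delta,m^\delta)\longrightarrow(\rho,m)\qquad\text{a.e.\ in $(0,\infty)^2$}.
\]
We define $\M$ by \eqref{radial} and set $F=-\kappa(\nabla\Phi_\alpha*\rho)\cdot\bx/r$. We show that $(\rho,\M)$ is the required solution.

\begin{lemma}\label{limit}
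The pair $(\rho,\M)$ satisfies {\rm(a)--(c)} of Definition {\rm\ref{def}} and has mass $M$ for a.e.\ $t$. Moreover,
\begin{multline}\label{mom}
\int_0^\infty\!\!\int_{\R^n}\Big(m\varphi_t+(\rho u^2+p)\varphi_r+\Big(\frac{n-1}rp+\rho F\Big)\varphi\Big)\dd\bx\dd t\\
+\int_{\R^n}m_0\varphi(0,\cdot)\dd\bx=0
\end{multline}
for all bounded Lipschitz $\varphi(t,r)$ that vanish for large $t$ and for small $r$.
\end{lemma}

\begin{proof}
1. \emph{Mass.} Let $\X$ be the space with norm $\|kf\|_{L^1(\R^n)}+\|f\|_{L^{\gamma_1}(\R^n)}$. For a.e.\ $t$, the functions $f^\delta(t)=\chi\rho^\delta(t)$ converge to $\rho(t)$ a.e. They are bounded in $L^\gamma$, and the tails of $kf^\delta(t)$ are uniformly small by Lemma \ref{energy}. Hence
\begin{equation}\label{strong}
f^\delta(t)\longrightarrow\rho(t)\qquad\text{in $\X$, for a.e.\ $t$}.
\end{equation}
Since $\Lambda\ge\delta^{-1}$, \eqref{mu} and \eqref{E2} show that $\mu_0$ and $\mu_1$ tend to zero in total variation on every strip. With \eqref{nozzle} and \eqref{strong}, this gives $\int\rho(t)\dd\bx=M$.

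To prove (c), take $\psi=1$ in \eqref{balance}, and let $\varphi(t,r)$ be the mean of $\phi(t,\cdot)$ over the sphere of radius $r_+$. The region $r<2\delta$ is negligible by \eqref{nozzle}. On $|\bx|>2\delta$, the functions $\rho^\delta$ and $m^\delta$ converge a.e.\ and are bounded in $L^\gamma$ and $L^{\frac{2\gamma}{\gamma+1}}$. So we may pass to the limit, and (c) follows.

\smallskip
2. \emph{Energy.} The Fatou lemma shows that $m=0$ a.e.\ on $\{\rho=0\}$ and that $H[\rho,\M](t)\le\liminf H^\delta(t)$. If $\gamma>\gamma_\alpha$, then
\[
\iint\big(1+|\Phi_\alpha(\bx-\by)|\big)|f_1(\bx)f_2(\by)|\dd\bx\dd\by\le C\|f_1\|_\X\|f_2\|_\X,
\]
by \eqref{HLS} if $\alpha>0$ and by \eqref{log1} if $\alpha\le0$. So \eqref{strong}, \eqref{Phidelta}, and dominated convergence give $P^\delta(t)\to P[\rho(t)]$. If $\gamma\le\gamma_\alpha$, we are in case (ii). Then $\kappa\Phi^\delta\ge0$, and the Fatou lemma gives $\kappa P[\rho(t)]\le\liminf\kappa P^\delta(t)$. In both situations \eqref{E1} yields $H+\kappa P\le E_0$.

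Let $\kappa=1$. In cases (iii) and (iv), $H\le E_0+BH^\sigma$, and in case (v), $H\le s_*$. In case (i), $-P\le\frac12H+C(M)$ by \eqref{log1} and \eqref{log2}. In each case $H$ and $-P$ are at most $C(E_0,M)$. This proves (b).

The bounds on $\rho$ and $\M$ in (a) follow from \eqref{E2}. The bounds on the potential follow from Lemma \ref{potential} if $\alpha>0$. If $\alpha\le0$, they follow from \eqref{log1}, \eqref{E2}, and \eqref{force}, because $a<\alpha+1\le\frac{\alpha+2}2$.

\smallskip
3. \emph{Momentum.} Suppose first that $\varphi$ has compact support, and take $\psi=s$ in \eqref{balance}. By Lemma \ref{higher}, $p(\rho^\delta)\to p(\rho)$ in $L^1$ on the support of $\varphi$. For measurable subsets $Q$ of this support,
\[
\iint_Q\rho^\delta(u^\delta)^2\le\Big(\iint_Q\rho^\delta\Big)^{1/3}\Big(\iint_Q\rho^\delta|u^\delta|^3\Big)^{2/3}\le C\Big(\iint_Q\rho^\delta\Big)^{1/3}.
\]
So $\rho^\delta(u^\delta)^2$ is equi-integrable and tends to $0$ in $L^1$ on $\{\rho=0\}$. It converges a.e.\ on $\{\rho>0\}$, and hence it converges to $\rho u^2$ in $L^1$. For the force, write
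\[
\nabla\Phi^\delta*f^\delta-\nabla\Phi_\alpha*\rho=\nabla\Phi^\delta*(f^\delta-\rho)+(\nabla\Phi^\delta-\nabla\Phi_\alpha)*\rho .
\]
For a.e.\ $t$ and all $\bx\ne\boldsymbol0$, the first term tends to zero by \eqref{force} and \eqref{strong}, and the second by dominated convergence. In view of \eqref{Fbound}, $\rho^\delta F[\rho^\delta]\to\rho F$ in $L^1$ on the support of $\varphi$. This proves \eqref{mom} for such $\varphi$. The general case follows by a cutoff at infinity, since $|F|\le Cr^{-a}$.
\end{proof}

It remains to treat the origin. Multiplying by $\zeta(r/h)$ and letting $h\to0$, we obtain the following from dominated convergence:
\begin{equation}\label{extend}
\begin{gathered}
\text{if $\min\{r,1\}\rho F\in L^1((0,T)\times\R^n)$ for all $T$, then \eqref{mom} holds for all}\\
\text{bounded Lipschitz $\varphi$ that vanish for large $t$ and at $r=0$.}
\end{gathered}
\end{equation}
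Indeed, $|\varphi|\le C\min\{r,1\}$, so that $\partial_r(\varphi\zeta(r/h))$ and $\varphi/r$ are bounded uniformly in $h$.

\begin{lemma}[Integrability of the Force]\label{origin}
For every $T>0$, $\rho F\in L^1((0,T)\times\R^n)$.
\end{lemma}

\begin{proof}
Let $\xi(r)\in[0,1]$ be nondecreasing and Lipschitz. If \eqref{mom} holds for $\varphi=\vartheta\xi$, we may drop the nonnegative term $(\rho u^2+p)\varphi_r$ and obtain
\begin{equation}\label{Mor}
\iint\vartheta\xi\Big(\frac{n-1}rp+\rho F\Big)\dd\bx\dd t\le C,
\end{equation}
with $C$ independent of $\xi$.

\smallskip
1. Suppose that $\gamma\le\gamma_\alpha$, so that $\kappa=-1$ and $\alpha\le n-2$. Then $\Phi_\alpha*\rho$ is radial and subharmonic, hence nondecreasing in $r$. Thus $F\ge0$. Take $\xi=\zeta(r/h)$ in \eqref{Mor} and let $h\to0$.

\smallskip
2. Suppose that $\gamma>\gamma_\alpha$. For $h\in(0,1]$, put $w=\min\{\frac1r,\frac1h\}$ and $\xi=rw$. We claim that there is $C$, independent of $h$, such that
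\begin{equation}\label{absorb}
\int_{\R^n}\xi\rho|F|\dd\bx\le\frac12\int_{\R^n}wp\dd\bx+C\qquad\text{for a.e.\ $t\le T+1$}.
\end{equation}
The left-hand side is at most $\iint\xi(r)\Gamma(r,s)\rho(\bx)\rho(\by)\dd\bx\dd\by$, where $r=|\bx|$ and $s=|\by|$. Let $\ell\in(0,1)$ and $R=\max\{r,s\}$. By symmetry and \eqref{force}, the region $R>\ell$ contributes at most $C\ell^{-a}$.

For the region $R\le\ell$, put $\gamma_2=\min\{\gamma,2\}$. Since $\gamma>\gamma_\alpha$ means $\frac\alpha n<2-\frac2\gamma$, we can choose $\beta$ with $\max\{\beta_0,\frac\alpha n\}<\beta<2-\frac2{\gamma_2}$. As $\xi$ is nondecreasing and $w$ is nonincreasing, $\xi(r)\le Rw(R)\le R\sqrt{w(r)w(s)}$. So \eqref{Gamma} gives
\[
\xi(r)\Gamma(r,s)\le C\ell^{n\beta-\alpha}\sqrt{w(r)w(s)}\,|r^n-s^n|^{-\beta}.
\]
Apply the Young convolution inequality in the variable $r^n\in(0,1)$, and then the H\"older inequality. With $B_1$ the unit ball, the contribution of $R\le\ell$ is at most $C\ell^{n\beta-\alpha}$ times
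\[
\|\sqrt w\,\rho\|^2_{L^{\gamma_2}(B_1)}\le\Big(\int_{B_1}w\rho^{\gamma_2}\dd\bx\Big)\Big(\int_{B_1}\rho^{\gamma_2}\dd\bx\Big)^{\frac2{\gamma_2}-1}\le C+C\int_{B_1}wp\dd\bx .
\]
In the last step we used $\rho^{\gamma_2}\le1+\rho^\gamma$ and $w\le\frac1r\in L^1(B_1)$. Choosing $\ell$ small proves \eqref{absorb}.

With $h=1$, \eqref{absorb} verifies the hypothesis of \eqref{extend}. So \eqref{Mor} holds for $\xi=rw$ and every $h$. Since $\xi/r=w$ and $n-1\ge1$, \eqref{Mor} and \eqref{absorb} give $\iint\vartheta wp\le C+\frac12\iint\vartheta wp$. This integral is finite because $w\le\frac1h$, so it is bounded independently of $h$. By \eqref{absorb}, so is $\iint\vartheta\xi\rho|F|$. Let $h\to0$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
By Lemmas \ref{limit} and \ref{origin}, only (d) remains. Given $\bp$, let
\[
\varphi(t,r)=\frac1{\omega_n}\int_{\Sp}\bo\cdot\bp(t,r\bo)\dd\bo .
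\]
This function is Lipschitz, has bounded support, and vanishes at $r=0$. By Lemma \ref{origin} and \eqref{extend}, it satisfies \eqref{mom}. The spherical mean of $\bo\otimes\bo:\nabla\bp$ is $\varphi_r$. By the divergence theorem, that of $\nabla\cdot\bp$ is $\varphi_r+\frac{n-1}r\varphi$. Hence \eqref{mom} is exactly (d).
\end{proof}

\appendix
\section{Convolution Inequalities}\label{A}

We use two classical facts; see \cite[\S4.3 and \S5.10]{LL}. The Hardy-Littlewood-Sobolev inequality states that
\begin{equation}\label{HLS}
\big\||\cdot|^{-\lambda}*f\big\|_{L^{p_2}}\le C\|f\|_{L^{p_1}}\qquad\text{if $0<\lambda<n$, $\ 1<p_1<p_2<\infty$, $\ \tfrac1{p_1}+\tfrac\lambda n=1+\tfrac1{p_2}$}.
\end{equation}
The Riesz composition formula states that $|\cdot|^{-\lambda_1}*|\cdot|^{-\lambda_2}$ is a positive multiple of $|\cdot|^{n-\lambda_1-\lambda_2}$ if $\lambda_1,\lambda_2\in(0,n)$ and $\lambda_1+\lambda_2>n$.

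For $\alpha>0$ and $\gamma>\gamma_\alpha$, \eqref{HLS} with $p_1=\gamma_\alpha$ and interpolation give
\begin{equation}\label{HLS2}
\iint\frac{|f(\bx)f(\by)|}{|\bx-\by|^\alpha}\dd\bx\dd\by\le C_*\|f\|_{L^1}^{2-\gamma\sigma}\|f\|_{L^\gamma}^{\gamma\sigma},\qquad\sigma=\frac\alpha{n(\gamma-1)},\quad 2-\gamma\sigma>0 .
\end{equation}
The argument for the next lemma is that of \cite[Corollary 3.6]{CCCY}.

\begin{lemma}\label{potential}
Let $0<\alpha<n-1$ and $\rho\ge0$. Then $\|\Phi_\alpha*\rho\|_{L^{2n/\alpha}}+\|\nabla\Phi_\alpha*\rho\|_{L^{2n/(\alpha+2)}}$ is at most $C\|\rho\|_{L^{\gamma_\alpha}}$. If $\alpha\le n-2$, it is also at most $C|P[\rho]|^{1/2}$.
\end{lemma}

\begin{proof}
The first bound is \eqref{HLS}. For the second, let $\lambda=\frac{n+\alpha}2$ and $\varrho=|\cdot|^{-\lambda}*\rho$. The composition formula gives $\|\varrho\|_{L^2}^2=c|P[\rho]|$ and $|\Phi_\alpha*\rho|=c'\,|\cdot|^{-\lambda}*\varrho$. If $\alpha<n-2$, it also gives $|\nabla\Phi_\alpha*\rho|\le c''\,|\cdot|^{-\lambda-1}*\varrho$. Now apply \eqref{HLS} with $p_1=2$. If $\alpha=n-2$, use instead the classical identity $\|\nabla\Phi_\alpha*\rho\|^2_{L^2}=2\omega_n|P[\rho]|$ for the gradient.
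\end{proof}

\end{document}
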